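\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}

\title[Weak Hilbert and twisted Hilbert spaces in $\ell_2(X)$]{Weak Hilbert and twisted Hilbert spaces in $\ell_2(X)$, and converses to the theorems of Kwapie\'n and Maurey}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{(Primary) 46B20, 46B07; (Secondary) 46B70, 46M18, 46C15}
\keywords{Weak Hilbert, twisted sum, type, cotype, interpolation}

\begin{document}

\begin{abstract}
If $X$ is not Hilbertian, then $\ell_2(X)$ contains a non-Hilbertian weak Hilbert space. It has a subquotient that is weak Hilbert and a nontrivial twisted Hilbert space exactly when neither $X$ nor $X^*$ has type 2. We deduce converses to the theorems of Kwapie\'n and Maurey, and we describe all operators on $L_2$ whose vector-valued extension characterizes Hilbert space.
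\end{abstract}

\maketitle

\section{Introduction}

Su\'arez \cite{S} constructed, from Tsirelson's space, a weak Hilbert space $Z(T^2)$ that is a nontrivial twisted Hilbert space. The aim of this paper is to determine exactly which Banach spaces produce such examples by means of $\ell_2$-sums, subspaces and quotients. We prove the following.
\begin{itemize}
\item If $X$ is not Hilbertian, then $\ell_2(X)$ contains a non-Hilbertian weak Hilbert space. Given countably many spaces $X_k$, one such space embeds in all the $\ell_2(X_k)$, unless some $X_k$ has type 2 and some $X_l$ has cotype 2 (Theorem \ref{weak}).
\item There is a weak Hilbert, nontrivial twisted Hilbert space that is a subquotient of every $\ell_2(X_k)$, unless some $X_k$ or some $X_k^*$ has type 2 (Theorem \ref{twisted}).
\end{itemize}
The exceptions are the ones forced by the theorems of Kwapie\'n and Maurey, so both theorems acquire a converse. Suppose that countably many properties, each passing to subspaces and from $X$ to $\ell_2(X)$, together characterize Hilbert space. Then one of them implies type 2 and one of them implies cotype 2 (Corollary \ref{converse}). We also give a scalar criterion that decides, for an arbitrary operator $T$ between $L_2$-spaces, whether the boundedness of $T\otimes\mathrm{Id}_X$ forces $X$ to be Hilbertian (Theorem \ref{operators}). Kwapie\'n's theorem on the Fourier transform is one instance.

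Weak Hilbert spaces were introduced by Pisier \cite{Pi}. The non-Hilbertian examples that we know from the literature descend from Tsirelson's space \cite{Jo,CS,Ed,ACK,ABR}. Ours have an explicit norm that involves no recursion. The first nontrivial twisted Hilbert spaces are those of \cite{ELP,KP}, and Morales and Su\'arez \cite{MS} added further examples close to Hilbert space. The closest results on an arbitrary non-Hilbertian $X$ look for badly behaved spaces: $\ell_2(X)$ has a subquotient without a basis \cite{MT} and a subspace without an unconditional basis \cite{KT}. The Maurey--Pisier theorem \cite{MP} finds a canonical obstruction to type or cotype, but says nothing about spaces that have type $2-\varepsilon$ and cotype $2+\varepsilon$ for all $\varepsilon>0$. Our results include those spaces. For orthonormal systems, conditions of the kind used in Theorem \ref{operators} go back to Geiss and Junge \cite{GJ}.

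We now fix the terminology. Scalars are real or complex, and $\mathbb K$ denotes the field. A \textit{subquotient} is a quotient of a subspace, or equivalently a subspace of a quotient. Hilbert norms are written $|\cdot|$, and $d_E$ is the Banach--Mazur distance from $E$ to the Hilbert space of the same dimension. A space is \textit{$(n,C)$-Euclidean} if $d_E\le C$ for all its subspaces $E$ with $\dim E\le n$.

\begin{definition}
A space $Y$ is weak Hilbert, with constants $\delta_0>0$ and $C$, if each finite-dimensional $E\subseteq Y$ has a subspace $F$ with $\dim F\geq\delta_0\dim E$ and $d_F\le C$ that is $C$-complemented in $Y$. A space $Z$ is twisted Hilbert if it has a Hilbertian subspace with Hilbertian quotient. It is nontrivial if $Z$ is not Hilbertian.
\end{definition}

Let $a_{n,2}(Y)$ and $c_{n,2}(Y)$ be the Rademacher type 2 and cotype 2 constants for $n$ vectors, computed with second moments. The first is not increased by subspaces, quotients or $\ell_2$-sums, and $c_{n,2}(Y^*)\le a_{n,2}(Y)$. We use three classical facts.
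\begin{enumerate}
\item[(K)] A space of type 2 and cotype 2 is Hilbertian \cite{Kw}. By \cite{Kw,To} there is an absolute constant $c_0$ such that every $Y$ is $(n,c_0a_{n,2}(Y)c_{n,2}(Y))$-Euclidean for all $n$.
\item[(M)] Hilbertian subspaces of a space of type 2 are complemented \cite{Ma}. Hence a twisted Hilbert space $Z$ is trivial if $Z$ or $Z^*$ has type 2.
\item[(G)] Gaussian and Rademacher variables define the same spaces of type 2, and the same spaces of cotype 2 \cite{MP}.
\end{enumerate}

As in \cite{S}, we recognize weak Hilbert spaces by an argument of Johnson \cite[Lemma 1.6]{Jo}. We include the version that we need.

\begin{proposition}\label{johnson}
\begin{enumerate}
\item[$(i)$] If $V^*$ is $(25^n,C)$-Euclidean, then every $E\subseteq V$ with $\dim E\le n$ satisfies $d_E\le 2C$ and is $2C$-complemented in $V$.
\item[$(ii)$] Suppose that for each $n\ge1$ the space $Y$ has a $1$-complemented subspace $V_n$ of codimension at most $2n$ whose dual is $(25^n,C)$-Euclidean. Then $Y$ is weak Hilbert with constants $1/5$ and $2C$.
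\end{enumerate}
\end{proposition}
\begin{proof}
The sphere of $E$ has a $1/2$-net with at most $25^n$ points. Let $G\subseteq V^*$ be spanned by norming functionals for these points. The evaluation map $R:V\to G^*$ is a contraction, and $\|Rx\|\ge\|x\|/2$ on $E$. Since $d_{G^*}\le C$, we get $d_E\le2C$, and there is a projection $P$ of $G^*$ onto $R(E)$ with $\|P\|\le C$. Then $(R|_E)^{-1}PR$ projects $V$ onto $E$, which proves $(i)$.

For $(ii)$, let $\dim E\ge3$ and put $n=\lfloor\dim E/3\rfloor\ge\dim E/5$. Apply $(i)$ to an $n$-dimensional subspace of $E\cap V_n$. If $\dim E\le2$, a line will do.
\end{proof}

The space $Z(T^2)$ is the derived space of the couple formed by $T^2$ and its dual. We follow that scheme, but with the real interpolation method, which works over both fields and displays the result as a subquotient. The construction and the next proposition are standard; see \cite[Chapter 3]{BL} and \cite{CCS}.

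Let $V=(\mathbb K^J,\|\cdot\|)$, where $J$ is finite and the unit vectors are $1$-unconditional. Let $\|\cdot\|_*$ be the dual norm for the pairing $\langle x,y\rangle=\sum x_ay_a$. Denote by $\mathcal F$ the space of sequences $u=(u_j)_{j\in\mathbb Z}$ in $\mathbb K^J$ with
$$\tn u^2=\sum_j\rho_j(u_j)^2<\infty,\qquad \rho_j(x)^2=4^j\|x\|^2+4^{-j}\|x\|_*^2.$$
The series $\delta u=\sum u_j$ and $\delta'u=\sum ju_j$ converge geometrically. The \textit{derived space} $Z(V)$ is $\mathbb K^J\times\mathbb K^J$ with the norm
$$\|(y,x)\|=\inf\{\tn u:\ \delta'u=y,\ \delta u=x\}.$$
Thus $Z(V)$ is isometric to a subquotient of $\ell_2(V\oplus_2V^*)$. Multiplying $x$ and $y$ coordinatewise by the same element of the unit ball of $\ell_\infty(J)$ is a contraction on $Z(V)$.

\begin{proposition}\label{derived}
For all $x,y\in\mathbb K^J$,
$$\tfrac12|x|\le\inf_{z}\|(z,x)\|\le6|x|,\qquad \tfrac14|y|\le\|(y,0)\|\le18|y|.$$
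\end{proposition}
\begin{proof}
Duality gives $|\langle u_j,\overline{u_l}\rangle|\le2^{-|j-l|}\rho_j(u_j)\rho_l(u_l)$. Hence $|\delta u|^2\le3\tn u^2$, and the first inequality follows.

Consequently the functional $u\mapsto\langle\delta u,x\rangle$ has norm at most $2|x|$ on $\mathcal F$. Computing the norm dual to $\rho_j$, we obtain decompositions $x=a_j+b_j$ with
$$\sum_j\left(4^{-j}\|a_j\|_*^2+4^j\|b_j\|^2\right)\le4|x|^2.$$
Then $u_j=a_{j+1}-a_j=b_j-b_{j+1}$ satisfies $\delta u=x$ and $\tn u\le6|x|$.

If $v\in\mathcal F$ and $u_j=v_{j-1}-v_j$, then $\delta u=0$, $\delta'u=\delta v$ and $\tn u\le3\tn v$. Conversely, every $u$ with $\delta u=0$ has this form, with $v_j=\sum_{l>j}u_l=-\sum_{l\le j}u_l$. Young's inequality gives $\tn v\le2\tn u$, using the first sum for $\|\cdot\|$ and the second for $\|\cdot\|_*$. The estimates for $\|(y,0)\|$ now follow from the first two.
\end{proof}

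\section{The examples}

Let $x=(x_i)$ be a finite sequence of scalars or of vectors in Hilbert spaces, and put $|x|^2=\sum|x_i|^2$. We write $\sigma_m(x)^2$ for the sum of the $m$ largest numbers $|x_i|^2$, and we put
$$\tau_m(x)^2=|x|^2-\sigma_m(x)^2.$$
So $\tau_m(x)$ is the distance from $x$ to the sequences with at most $m$ nonzero terms. We first show that $L_2(X)$ can imitate $\tau_m$ when $X$ fails type 2, and $\sigma_m$ when $X$ fails cotype 2.

Let $N$ be a function on $c_{00}$ that depends only on the moduli of the coordinates. Call $N$ an \textit{$X$-seminorm} if, for all finite-dimensional Hilbert spaces $H_1,\dots,H_n$, there are a probability space $\Omega$ and a linear map $A:H_1\oplus\dots\oplus H_n\to L_2(\Omega;X)$ such that
$$\|Ax\|=N(|x_1|,\dots,|x_n|,0,0,\dots).$$
We abbreviate the right-hand side to $N(x)$. An $X$-seminorm is an unconditional seminorm, so it is monotone in the moduli. Positive multiples and quadratic means of $X$-seminorms are again $X$-seminorms.

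The next proof uses the link between type 2 and the central limit theorem, which goes back to \cite{HJP}.

\begin{lemma}\label{detect}
Let $m\ge1$ and $\varepsilon>0$. In each of the following cases there is an $X$-seminorm $N$ such that the stated inequalities hold on $c_{00}$ for all sufficiently large $M$.
\begin{enumerate}
\item[$(i)$] If $X$ fails type 2, then $\tau_M(a)^2-\varepsilon|a|^2\le N(a)^2\le\tau_m(a)^2+\varepsilon|a|^2$.
\item[$(ii)$] If $X$ fails cotype 2, then $\sigma_m(a)^2-\varepsilon|a|^2\le N(a)^2\le\sigma_M(a)^2+\varepsilon|a|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take unit vectors $y_1,\dots,y_d\in X$ and independent standard $\mathbb K$-valued Gaussian variables $g_j$. On $\mathbb K^d$ put
$$\|t\|_Y=\Big(\mathbb E\Big\|\sum_jt_jg_jy_j\Big\|^2\Big)^{1/2}\le\sqrt d\,|t|.$$
Fix $\lambda\in\mathbb R_+^d$ with $|\lambda|=1$. Let $\pi(1),\pi(2),\dots$ be independent with $\mathbb P(\pi(i)=j)=\lambda_j^2$, and define
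$$a^\pi_j=\Big(\sum_{\pi(i)=j}|a_i|^2\Big)^{1/2},\qquad N_0(a)=\left(\mathbb E\|a^\pi\|_Y^2\right)^{1/2}.$$
This is an $X$-seminorm. Indeed, take $Ax=\sum_i\gamma_i(x_i)y_{\pi(i)}$, where the $\gamma_i$ are standard Gaussian functionals on the $H_i$, independent of each other and of $\pi$. Moreover $N_0$ is invariant under permutations, and $N_0(e_i)=1$.

The variable $(a_j^\pi)^2$ has mean $\lambda_j^2|a|^2$ and variance at most $\lambda_j^2\|a\|_\infty^2|a|^2$. Since $(\alpha-\beta)^2\le|\alpha^2-\beta^2|$ for $\alpha,\beta\ge0$, we get
$$\mathbb E\big|a^\pi-|a|\lambda\big|^2\le\sqrt d\,\|a\|_\infty|a|.$$
Therefore
\begin{equation}\label{lln}
\big|N_0(a)-\|\lambda\|_Y|a|\big|\le d\,(\|a\|_\infty|a|)^{1/2}.
\end{equation}
Let $a''$ be $a$ with its $M$ largest coordinates deleted. Then $|a''|=\tau_M(a)$ and $\|a''\|_\infty\le M^{-1/2}|a|$. Fix a small $\eta>0$.

$(i)$ By (G) we can choose the $y_j$ so that $K=\max_{|t|=1}\|t\|_Y\ge\sqrt m/\eta$. Let $\lambda$ attain this maximum, and put $N=N_0/K$. Since $|a^\pi|=|a|$, we have $N\le|\cdot|$. Also $N(e_i)=1/K$, so the triangle inequality gives
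$$N(a)\le\tau_m(a)+\eta|a|.$$
On the other hand, (\ref{lln}) gives
$$N(a)\ge N(a'')\ge\tau_M(a)-dM^{-1/4}|a|.$$
This proves $(i)$ for $\eta$ small and then $M$ large.

$(ii)$ By (G) we can choose the $y_j$ and $\lambda$ so that $\|\lambda\|_Y\le\eta$. The number $b=\sup N_0(a)/|a|$ lies in $[1,\sqrt d]$. Take $v\in c_{00}$ with $|v|=1$ and $N_0(v)\ge(1-\eta)b$, and set
$$N_1(a)=b^{-1}N_0\big((a_iv_k)_{i,k}\big).$$
This is an $X$-seminorm, as one sees by composing with the linear map $x\mapsto(v_kx_i)_{i,k}$. By the choice of $v$ and by (\ref{lln}),
$$N_1\le|\cdot|,\qquad N_1(e_i)\ge1-\eta,\qquad N_1(a)\le\eta|a|+d(\|a\|_\infty|a|)^{1/2}.$$
Colour the integers independently and uniformly with $l\ge m/\eta$ colours. Let $B_1,\dots,B_l$ be the colour classes, and define the $X$-seminorm
$$N(a)^2=\mathbb E\sum_{c=1}^lN_1(a1_{B_c})^2\le|a|^2.$$
With probability at least $1-\eta$, a given one of the $m$ largest coordinates shares its colour with none of the other $m-1$. Monotonicity of $N_1$ then gives $N(a)^2\ge(1-\eta)^3\sigma_m(a)^2$. Finally,
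$$N(a)\le\sigma_M(a)+N(a'')\le\sigma_M(a)+\big(\eta+d\sqrt l\,M^{-1/4}\big)|a|.$$
Again take $\eta$ small and then $M$ large.
\end{proof}

The lemma gives no control between the scales $m$ and $M$. Averaging over many scales removes this uncertainty. It also produces a function that is almost quadratic on every subspace of a prescribed dimension. Given integers $1=m_1<\dots<m_{L+1}$, put
\begin{equation}\label{S}
S(x)=\frac1L\sum_{j=1}^L\tau_{m_j}(x)^2 .
\end{equation}

\begin{lemma}\label{average}
\begin{enumerate}
\item[$(i)$] Suppose that for each $j\le L$, Lemma \ref{detect}$(i)$ holds with $m=m_j$, $M=m_{j+1}$ and $\varepsilon=1/L$. Then some $X$-seminorm $N$ satisfies
$$|N(x)^2-S(x)|\le\tfrac2L|x|^2.$$
If Lemma \ref{detect}$(ii)$ holds instead, the same is true with $|x|^2-S(x)$ in place of $S(x)$.
\item[$(ii)$] Suppose that $m_{j+1}\ge LDm_j$ for all $j\le L$. Let $E\subseteq H_1\oplus\dots\oplus H_n$ have dimension at most $D$. Then there is a quadratic form $Q$ (Hermitian in the complex case) with $0\le Q\le|\cdot|^2$ and
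$$|S(x)-Q(x)|\le\tfrac2L|x|^2\qquad(x\in E).$$
\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$, take the quadratic mean of the $L$ seminorms. Replacing every $m_j$ by $m_{j+1}$ in (\ref{S}) changes $S(x)$ by at most $|x|^2/L$, which gives the estimate.

For $(ii)$, let $\omega_i=\sum_f|f_i|^2$, where $f$ runs over an orthonormal basis of $E$. Then $\sum\omega_i\le D$, and $|x_i|^2\le\omega_i|x|^2$ on $E$. Reorder the summands so that $(\omega_i)$ decreases; then $\omega_i\le D/i$. Put $R_m(x)=\sum_{i>m}|x_i|^2$. For $x\in E$, deleting $m_j$ terms lowers $R_{m_{j+1}}(x)$ by at most $m_jD|x|^2/m_{j+1}$. Hence
$$R_{m_{j+1}}(x)-|x|^2/L\le\tau_{m_j}(x)^2\le R_{m_j}(x).$$
So $Q=L^{-1}\sum_{j\le L}R_{m_j}$ works.
\end{proof}

We can now construct the first example.

\begin{theorem}\label{weak}
Let $(X_k)_{k\ge1}$ be Banach spaces. The following are equivalent.
\begin{enumerate}
\item[$(i)$] Either no $X_k$ has type 2, or no $X_k$ has cotype 2.
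\item[$(ii)$] Some non-Hilbertian space embeds in every $\ell_2(X_k)$.
\item[$(iii)$] Some non-Hilbertian weak Hilbert space $W$ with a $1$-unconditional basis embeds in every $\ell_2(X_k)$.
\end{enumerate}
The weak Hilbert constants of $W$ can be taken absolute. In particular, $\ell_2(X)$ contains a non-Hilbertian weak Hilbert space whenever $X$ is not Hilbertian.
\end{theorem}
\begin{proof}
Clearly $(iii)$ implies $(ii)$. Type 2 and cotype 2 pass from $X$ to the subspaces of $\ell_2(X)$, so $(ii)$ implies $(i)$ by (K). The last assertion also follows from (K) and the equivalence. Assume $(i)$. We speak of the \textit{type case} if no $X_k$ has type 2, and of the \textit{cotype case} otherwise. Put $F(n)=25^{25^n}$.

We build finite rooted trees $\mathcal T_1,\mathcal T_2,\dots$, where every leaf of $\mathcal T_r$ has exactly $r$ proper ancestors. The inner nodes are numbered $s=1,2,\dots$ in depth-first order, one tree after another. The number $n_s$ of children of a node is decided when the node is reached. At that moment $b_{s-1}=n_1+\dots+n_{s-1}$ is known, with $b_0=0$. Put
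$$L_s=2^{s+3},\qquad D_s=F(b_{s-1}).$$
Choose $1=m_{s,1}<\dots<m_{s,L_s+1}$ increasing so fast that
\begin{enumerate}
\item[(a)] Lemma \ref{average}$(i)$ applies to $X_1,\dots,X_s$, in the version corresponding to our case;
\item[(b)] Lemma \ref{average}$(ii)$ applies with $D=D_s$.
\end{enumerate}
Then set $n_s=2^sm_{s,L_s}$. Each tree has finite height and finite branching, so it is completed after finitely many steps. Note that $\sum_s2/L_s=1/4$.

Let $I$ be the set of all leaves, and let $x\in c_{00}(I)$. Write $x_s$ for the restriction of $x$ to the leaves below $s$. We regard $x_s$ as a sequence of $n_s$ vectors, one for each child of $s$. Let $S_s(x)$ be the function (\ref{S}), with the parameters of the node $s$, evaluated at $x_s$. Put $G_s(x)=S_s(x)$ in the type case and $G_s(x)=|x_s|^2-S_s(x)$ in the cotype case. Define
\begin{equation}\label{formula}
[x]^2=|x|^2+\sum_sG_s(x).
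\end{equation}

\step{I}{The function $[\,\cdot\,]$ is equivalent to a norm, and the completion $W$ embeds in every $\ell_2(X_k)$.}

For $s\ge k$, let $N_{s,k}$ be the $X_k$-seminorm provided by (a), and put
$$\|x\|_k^2=|x|^2+\sum_{s\ge k}N_{s,k}(x_s)^2.$$
This is a $1$-unconditional norm. Since $0\le G_s(x)\le|x|^2$,
\begin{equation}\label{close}
\big|\|x\|_k^2-[x]^2\big|\le\left(k-\tfrac34\right)|x|^2.
\end{equation}
Both $\|x\|_k$ and $[x]$ dominate $|x|$, so they are equivalent. Let $W$ be the completion of $c_{00}(I)$ under $\|\cdot\|=\|\cdot\|_1$. Then $W=(\sum W_r)_2$, where $W_r$ is spanned by the leaves of $\mathcal T_r$. In particular $W$ is reflexive, and the formulas above remain valid on $W$.

The space $(W_r,\|\cdot\|_k)$ embeds isometrically in $L_2(X_k)$. Here the term $|x|^2$ is realized by a Gaussian functional times a unit vector of $X_k$. Approximating by simple functions, we obtain a $2$-isomorphic embedding of this finite-dimensional space in $\ell_2(X_k)$. The $\ell_2$-sum of these embeddings over $r$ proves the claim.

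\step{II}{$W$ is not Hilbertian.}

For $x\in W_r$ we have $\sum_s|x_s|^2=r|x|^2$. If $a$ is a leaf, then $S_s(e_a)=0$ for all $s$. Define $w\in W_r$ by $w_a=\prod_sn_s^{-1/2}$, where the product runs over the proper ancestors of $a$. Then $|w|=1$, and the children of any node carry equal parts of $w$. Hence
$$|w_s|^2-S_s(w)\le m_{s,L_s}/n_s=2^{-s}.$$
By (\ref{close}), in the type case
\begin{equation}\label{witness}
\|e_a\|^2\le\tfrac54,\qquad\|w\|^2\ge r-\tfrac14
\end{equation}
for every leaf $a$ of $\mathcal T_r$. In the cotype case $\|e_a\|^2\ge r$ and $\|w\|^2\le9/4$. The basis is $1$-unconditional, so $W$ fails type 2 in the first case and cotype 2 in the second.

\step{III}{For each $n\ge1$ there is a set $A_n$ of at most $n$ leaves such that $V_n=[e_a]_{a\notin A_n}$ is $(F(n),3)$-Euclidean.}

Choose $s$ with $b_{s-1}\le n<b_s$. Let $A_n$ be the set of leaves that precede $s$ in the depth-first order. Each of them is a child of a node $t<s$, so there are at most $b_{s-1}\le n$ of them.

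Let $t_1,\dots,t_p=s$ be the branch leading from a root to $s$. Any other node $t<s$ has all its leaves in $A_n$. Since $m_{t,j}\ge1$ for all $t$ and $j$, we have
$$S_{t_i}(x)\le|x_{t_i}|^2-|x_{t_{i+1}}|^2\quad(i<p),\qquad S_s(x)\le|x_s|^2.$$
These bounds telescope, and we obtain
\begin{equation}\label{branch}
0\le\sum_{t\le s}S_t(x)\le|x|^2\qquad(x\in V_n).
\end{equation}

Let $E\subseteq V_n$ with $\dim E\le F(n)$. For $t>s$ we have $D_t\ge F(b_s)\ge\dim E$. So (b), applied to $\{x_t:x\in E\}$, gives a quadratic form $Q_t$ with
$$0\le Q_t(x)\le|x_t|^2,\qquad|S_t(x)-Q_t(x)|\le\tfrac2{L_t}|x|^2\qquad(x\in E).$$
Put $Q_t=0$ for $t\le s$. Let $q(x)$ be the right-hand side of (\ref{formula}) with every $S_t$ replaced by $Q_t$. Then $q$ is a quadratic form and $q\ge|\cdot|^2$. By (\ref{close}) and (\ref{branch}),
$$\big|\|x\|^2-q(x)\big|\le\left(\tfrac14+1+\tfrac14\right)|x|^2\qquad(x\in E).$$
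Since $\|x\|^2\ge|x|^2$ too, the ratio $\|x\|^2/q(x)$ lies in $[2/5,5/2]$. Hence $d_E\le5/2$.

\step{IV}{$W$ is a weak Hilbert space.}

By Step III and Proposition \ref{johnson}$(i)$, the space $V_n^*$ is $(25^n,6)$-Euclidean. Now apply Proposition \ref{johnson}$(ii)$.
\end{proof}

The twisted example is the derived space of $W$.

\begin{theorem}\label{twisted}
Let $(X_k)_{k\ge1}$ be Banach spaces. The following are equivalent.
\begin{enumerate}
\item[$(i)$] No $X_k$ and no $X_k^*$ has type 2.
\item[$(ii)$] Every $\ell_2(X_k)$ has a subquotient that is a nontrivial twisted Hilbert space.
\item[$(iii)$] There is a weak Hilbert space $Z$ that is a nontrivial twisted Hilbert space and is isomorphic to a subquotient of every $\ell_2(X_k)$.
\end{enumerate}
The weak Hilbert constants of $Z$ can be taken absolute.
\end{theorem}
\begin{proof}
Clearly $(iii)$ implies $(ii)$. If $X_k$ has type 2, so does every subquotient of $\ell_2(X_k)$. If $X_k^*$ has type 2, so does the dual of every such subquotient. Thus $(ii)$ implies $(i)$ by (M).

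Assume $(i)$. Let $W=(\sum W_r)_2$ be the space constructed above, in the type case, for the sequence $X_1,X_1^*,X_2,X_2^*,\dots$. Put
$$Z=\Big(\sum_rZ(W_r)\Big)_2.$$
By Proposition \ref{derived}, $Z$ is a twisted Hilbert space.

\step{I}{$Z$ is isomorphic to a subquotient of every $\ell_2(X_k)$.}

The spaces $W_r$ embed in $\ell_2(X_k)^*=\ell_2(X_k^*)$, uniformly in $r$. They are finite-dimensional, so their images are weak$^*$ closed. Hence the $W_r^*$ are uniformly isomorphic to quotients of $\ell_2(X_k)$, and so $W^*$ is isomorphic to a quotient of $\ell_2(X_k)$. We also know that $W$ embeds in $\ell_2(X_k)$. Since $Z$ is a subquotient of $\ell_2(W\oplus_2W^*)$, the claim follows.

\step{II}{$Z$ is not Hilbertian.}

Let $\kappa$ be the maximum of $\|x\|$ over $x\in W_r$ with $|x|=1$, and let $x\ge0$ attain it. By (\ref{witness}), $\kappa\to\infty$ as $r\to\infty$. A norming functional $x^*$ for $x$ satisfies $|x^*|\le\kappa=\langle x,x^*\rangle$. This forces $x^*=\kappa x$, so $\|x\|_*=1/\kappa$.

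Suppose that $u\in\mathcal F$ satisfies $\delta u=x$ and $\delta'u=0$. Put $\alpha_j=\langle u_j,x\rangle$ and $h=\log_2\kappa$. Then $\sum\alpha_j=1$, $\sum j\alpha_j=0$ and
$$|\alpha_j|\le\tn u\min\left(2^{-j}\|x\|_*,\,2^j\|x\|\right)=\tn u\,2^{-|j+h|}.$$
Therefore $h=\sum_j(j+h)\alpha_j\le8\tn u$, which means that $\|(0,x)\|\ge h/8$.

On the other hand, the sequence $u$ whose only nonzero term is $u_0=e_a$ shows that $\|(0,e_a)\|\le3/2$. Here we use (\ref{witness}) and $\|\cdot\|_*\le|\cdot|$. The vectors $(0,e_a)$ are $1$-unconditional. If $Z$ had type 2 with constant $C$, we would get $h/8\le3C/2$ for every $r$, which is false.

\step{III}{$Z$ is a weak Hilbert space.}

Take $A_n$ and $V_n$ from the previous proof, and put $\nu=25^n$. Multiplying both coordinates by $1_{I\setminus A_n}$ is a norm-one projection on $Z$. Its range $Z_n$ has codimension at most $2n$, and it is isometric to $(\sum_rZ(W_r\cap V_n))_2$. Hence $Z_n$ is isometric to a subquotient of $\ell_2(V_n\oplus_2V_n^*)$. By duality the same is true of $Z_n^*$.

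Both $V_n$ and $V_n^*$ are $(\nu,6)$-Euclidean. It follows that
$$a_{\nu,2}(Z_n^*)\le6,\qquad c_{\nu,2}(Z_n^*)\le a_{\nu,2}(Z_n)\le6.$$
By (K), $Z_n^*$ is $(25^n,36c_0)$-Euclidean. Proposition \ref{johnson}$(ii)$ completes the proof.
\end{proof}

Our space $Z$ is an $\ell_2$-sum of finite-dimensional spaces. By \cite[Proposition 4]{S}, $Z(T^2)$ is therefore isomorphic to neither a subspace nor a quotient of $Z$. The freedom in the choice of the $X_k$ lets us impose further properties on $Z$. For instance, $X_k=\ell_{3/2}\oplus\ell_3$ gives a weak Hilbert, nontrivial twisted Hilbert space with the UMD property.

\section{Some consequences}

Call a class of Banach spaces \textit{stable} if it is closed under isomorphisms, subspaces and the operation $X\mapsto\ell_2(X)$. Type, cotype and UMD define stable classes. So does any family of inequalities between sums of squared distances that is required to hold up to a constant, such as Markov type 2.

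\begin{corollary}\label{converse}
Let $\mathcal P_1,\mathcal P_2,\dots$ be stable classes.
\begin{enumerate}
\item[$(i)$] Suppose that every weak Hilbert space in $\bigcap\mathcal P_k$ is Hilbertian. Then some $\mathcal P_k$ consists of spaces of type 2, and some $\mathcal P_l$ consists of spaces of cotype 2. In particular, all spaces in $\bigcap\mathcal P_k$ are Hilbertian.
\item[$(ii)$] Suppose that the classes are also closed under quotients and finite direct sums, and that every weak Hilbert twisted Hilbert space in $\bigcap\mathcal P_k$ is trivial. Then some $\mathcal P_k$ consists of spaces of type 2, or consists of spaces whose duals have type 2.
\end{enumerate}
\end{corollary}
\begin{proof}
If the first conclusion of $(i)$ fails, then every $\mathcal P_k$ contains a space without type 2, or every $\mathcal P_k$ contains a space without cotype 2. Theorem \ref{weak} then contradicts the hypothesis. If the conclusion of $(ii)$ fails, then every $\mathcal P_k$ contains spaces $X_k$ and $Y_k$ such that $X_k$ and $Y_k^*$ fail type 2. Apply Theorem \ref{twisted} to the spaces $X_k\oplus Y_k$.
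\end{proof}

For classes defined by an operator, these alternatives can be decided by a scalar test. Let $T:L_2(\mu)\to L_2(\nu)$ be bounded, and let $T^*$ be its transpose. Denote by $\mathcal P_T$ the class of spaces $X$ for which $T\otimes\mathrm{Id}_X$ is bounded from $L_2(\mu;X)$ to $L_2(\nu;X)$. This class is stable, and it is closed under quotients, finite direct sums and $X\mapsto L_2(X)$. Also, $X\in\mathcal P_T$ if and only if $X^*\in\mathcal P_{T^*}$. For $f=(f_1,\dots,f_n)$ we write $Tf=(Tf_i)$ and $\|f\|_2^2=\sum\|f_i\|_2^2$, and we apply $\tau_m$ pointwise.

\begin{definition}
The operator $T$ spreads if there is $c>0$ with the following property. For every $m$ there are disjointly supported functions $f_1,\dots,f_n$ with $\|f\|_2=1$ and $\|\tau_m(Tf)\|_2\ge c$.
\end{definition}

\begin{theorem}\label{operators}
Let $T:L_2(\mu)\to L_2(\nu)$ be bounded.
\begin{enumerate}
\item[$(i)$] All spaces in $\mathcal P_T$ have type 2 if and only if $T$ spreads.
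\item[$(ii)$] All spaces in $\mathcal P_T$ have cotype 2 if and only if $T^*$ spreads.
\item[$(iii)$] All spaces in $\mathcal P_T$ are Hilbertian if and only if both $T$ and $T^*$ spread. Otherwise $\mathcal P_T$ contains a non-Hilbertian weak Hilbert space.
\item[$(iv)$] The class $\mathcal P_T$ contains a nontrivial twisted Hilbert space if and only if neither $T$ nor $T^*$ spreads. In that case it contains one that is weak Hilbert.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $\|T\|\le1$.

\step{I}{If $T$ spreads, then every $X\in\mathcal P_T$ has type 2.}

Let $C=\|T\otimes\mathrm{Id}_X\|$, and suppose that $X$ fails type 2. Take $N$ and $M$ from Lemma \ref{detect}$(i)$ with $m=1$. Choose disjointly supported $f_i$ with $\|f\|_2=1$ and $\|\tau_M(Tf)\|_2\ge c$. Then $\tau_1(f)=0$ almost everywhere. By Fubini's theorem, $T\otimes\mathrm{Id}_{L_2(X)}$ also has norm at most $C$. Hence
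$$c^2-\varepsilon\le\|N(Tf)\|_2^2\le C^2\|N(f)\|_2^2\le C^2\varepsilon.$$
This is impossible for small $\varepsilon$.

\step{II}{If $T$ does not spread, then for every $l\ge1$ and $\eta>0$ there is $M$ such that every finite sequence $f$ satisfies}
\begin{equation}\label{local}
\|\tau_M(Tf)\|_2\le\|\tau_l(f)\|_2+\eta\|f\|_2.
\end{equation}

Choose $m$ so that $\|\tau_m(Tg)\|_2\le(\eta/l)\|g\|_2$ whenever the components of $g$ are disjointly supported. Write $f=g^1+\dots+g^l+f'$, where at each point $g^p$ retains only the $p$-th largest coordinate of $f$. The components of each $g^p$ are disjointly supported, and $|f'|=\tau_l(f)$. Since
\begin{equation}\label{subadd}
\tau_{m+m'}(a+b)\le\tau_m(a)+\tau_{m'}(b),
\end{equation}
we have $\tau_{lm}(Tf)\le\sum_p\tau_m(Tg^p)+|Tf'|$. So $M=lm$ works.

\step{III}{If $T$ does not spread, then $\mathcal P_T$ contains a space $Y$ such that $Y$ fails type 2 and $Y^*$ fails cotype 2.}

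For $\theta>0$ consider the norm $K_\theta(a)=\inf_b\left(|b|+\theta\|a-b\|_{\ell_1}\right)$ on $c_{00}$. We have
\begin{equation}\label{K}
K_\theta(a)\le\tau_M(a)+\theta\sqrt M|a|,\qquad\tau_l(a)\le K_\theta(a)\quad\text{if }l\ge\theta^{-2}.
\end{equation}
The second inequality follows from $\tau_l(a)\le l^{-1/2}\|a\|_{\ell_1}$.

Put $\theta_1=1$, so that $K_{\theta_1}=|\cdot|$. Given $\theta_j$, choose $l\ge\theta_j^{-2}$, take $M$ from Step II with $\eta=2^{-j}$, and set $\theta_{j+1}=2^{-j}M^{-1/2}$. By (\ref{local}) and (\ref{K}),
$$\|K_{\theta_{j+1}}(Tf)\|_2\le\|K_{\theta_j}(f)\|_2+2^{1-j}\|f\|_2.$$
Let $Y$ be the completion of $c_{00}$ under $\|a\|_Y^2=\sum_jK_{\theta_j}(a)^2$. Squaring and summing the last estimate shows that $Y\in\mathcal P_T$.

The unit vectors form a $1$-symmetric basis of $Y$, and $\|e_i\|_Y^2\le\sum\theta_j^2<\infty$. By (\ref{K}), $K_\theta(n^{-1/2}\sum_{i\le n}e_i)\to1$ as $n\to\infty$ for every $\theta$. Hence $n^{-1/2}\|\sum_{i\le n}e_i\|_Y\to\infty$, and $Y$ fails type 2. By symmetry, $\|\sum_{i\le n}e_i^*\|=n/\|\sum_{i\le n}e_i\|_Y$, so $Y^*$ fails cotype 2.

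\step{IV}{Proof of $(i)$--$(iv)$.}

Steps I and III give $(i)$. If $T^*$ spreads and $X\in\mathcal P_T$, then $X^*$ has type 2 by Step I, so $X$ has cotype 2. If $T^*$ does not spread, Step III gives a space $Y_0\in\mathcal P_{T^*}$. Then $Y_0^*\in\mathcal P_T$ fails cotype 2, and its dual fails type 2. This proves $(ii)$. Part $(iii)$ follows from (K) and Theorem \ref{weak}.

If $T$ or $T^*$ spreads, then (M) shows that the twisted Hilbert spaces in $\mathcal P_T$ are trivial. If neither spreads, apply Theorem \ref{twisted} to $Y\oplus Y_0^*\in\mathcal P_T$.
\end{proof}

As an illustration, let $T:L_2(\mathbb T)\to\ell_2(\mathbb Z)$ be the Fourier transform. Let $f_1,\dots,f_n$ be the indicator functions of the arcs of a partition of $\mathbb T$ into equal parts. Then $|Tf_i|$ does not depend on $i$, so $\|\tau_m(Tf)\|_2^2=1-m/n$. The vectors $n^{-1/2}e_i$ give the same value for $T^*$. Both operators spread, and we recover Kwapie\'n's characterization of Hilbert space by the Fourier transform \cite{Kw}.

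\begin{corollary}
Let $\mathfrak A$ be the set of operators $T$ on the complex space $L_2(\mu)$ for which $\mathcal P_T$ contains a nontrivial twisted Hilbert space. Then $\mathfrak A$ is a $C^*$-algebra containing the compact operators. The operators $T$ for which $\mathcal P_T$ contains only Hilbertian spaces form a norm-open set, and this set is invariant under addition of elements of $\mathfrak A$.
\end{corollary}
\begin{proof}
The operators that do not spread form a linear space by (\ref{subadd}) and an algebra by (\ref{local}). This algebra is closed because $\tau_m$ is $1$-Lipschitz, and it is invariant under complex conjugation. If $T$ has finite rank, then $\mathcal P_T$ contains all spaces, so $T$ does not spread. Now apply parts $(iii)$ and $(iv)$ of Theorem \ref{operators}.
\end{proof}

\begin{remark}
One cannot replace $\ell_2(X)$ by $X$ in Theorem \ref{weak}. For $p\neq2$, every infinite-dimensional subspace of $\ell_p$ contains $\ell_p$, so none is weak Hilbert. We have not determined for which $X$ the space $\ell_2(X)$ has a \textit{subspace} that is a nontrivial twisted Hilbert space.
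\end{remark}

\end{document}
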